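# Multifunctorial Equivariant K-Theory Realizes All Σ-Free Algebraic Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yau constructed an enriched multifunctor from genuine symmetric monoidal $G$-categories to orthogonal $G$-spectra, so that categorical algebraic structures give spectral ones. We prove a converse for every finite group $G$. By changing the last step of that construction, we obtain an enriched symmetric multifunctor $\mathbb K$ that models equivariant group completion. For every $\Sigma$-free $G$-categorical multicategory $Q$, it induces an equivalence of homotopy theories between $Q$-algebras in genuine symmetric monoidal $G$-categories and $BQ$-algebras in connective orthogonal $G$-spectra. In particular, every connective equivariant $E_\infty$-ring, with its norms, is a $K$-theory spectrum. The freeness hypothesis cannot be dropped.

## Introduction

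Once a $K$-theory machine is known to preserve algebraic structures, the next question is the following.

> *Which structured $G$-spectra, and which maps between them, come from structured $G$-categories?*

We show that, for $\Sigma$-free structures and up to homotopy, all connective ones do.

### Literature Review

**From categories to spectra.** Elmendorf and Mandell [EM] made nonequivariant $K$-theory an enriched multifunctor. Guillou, May, Merling and Osorno [GMMO] constructed an equivariant group-completing multifunctor, which is not symmetric. Yau [Y1] constructed a symmetric one, enriched in $G$-spaces, and deduced that it preserves algebras over enriched multicategories. The homotopy type of its output is not determined in [Y1]; comparisons of the underlying spectra of several machines are the subject of [Y3]. See [HR, LMRZZ] for other recent work in this direction.

**From spectra to categories.** Thomason [T2] proved that symmetric monoidal categories model all connective spectra, and Mandell [Ma] gave an explicit inverse. Equivariant versions are due to Lenz [Le] and to Calle, Chan and Péroux [CCP]. These results are additive.

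The passage from $\Gamma$-categories to permutative categories in Mandell's inverse is a nonsymmetric multifunctor [El, JY1]. It is also pseudo symmetric [Y2], and so preserves $E_n$-algebras after a change of operad [Mc]. Fiedorowicz, Stelzer and Vogt [FSV] compare algebras in categories and in spaces over one $\Sigma$-free operad, with no second, additive structure. We know of no earlier proof of Theorem B below for $E_\infty$-rings, even for the trivial group.

### Main Results

Throughout, $G$ is a finite group and $H$ ranges over its subgroups. A subgroup of $G\times K$ is a *graph subgroup* if it meets $K$ trivially.

We fix a $G\mathrm{Cat}$-operad $\mathcal O$ with $\mathcal O(0)=\mathcal O(1)=*$. We assume that each $\mathcal O(n)$ is a translation category, that $\Sigma_n$ acts freely on its objects, and that each graph subgroup of $G\times\Sigma_n$ fixes an object. The main example is the $G$-Barratt–Eccles operad $\mathsf P_G$, whose pseudoalgebras are the genuine symmetric monoidal $G$-categories.

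Let $\mathbf{Mult}$ be Yau's $G\mathrm{Cat}$-multicategory of $\mathcal O$-pseudoalgebras, $k$-lax $\mathcal O$-morphisms and $k$-ary $\mathcal O$-transformations. Everything below also holds if we restrict to strict $\mathcal O$-algebras, to invertible action constraints, or to both.

**Theorem A.** *There is a symmetric $G\mathrm{Top}$-multifunctor $\mathbb K\colon\mathbf{Mult}\to\mathrm{Sp}^G$ such that each $\mathbb KA$ is connective and each map $BA^H\to(\Omega^\infty\mathbb KA)^H$ is a group completion. Here $\Omega^\infty$ is derived.*

A small $G\mathrm{Cat}$-multicategory $Q$ is *$\Sigma$-free* if no nonidentity permutation fixes a $k$-ary 1-cell. Algebras over $Q$ are enriched multifunctors, and their morphisms are enriched multinatural transformations. A morphism of spectral algebras is a *weak equivalence* if it is a $\pi_*$-isomorphism in each color. A morphism of algebras in $\mathbf{Mult}$ is one if its image under $\mathbb K$ is.

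Write $F\simeq F'$ if two functors are connected by a finite zigzag of natural weak equivalences. An *equivalence of homotopy theories* is a functor that preserves weak equivalences and has an inverse up to $\simeq$ that also preserves them. Such a functor induces an equivalence of $\infty$-categorical localizations.

**Theorem B.** *For every $\Sigma$-free $Q$, the functor*
$$\mathbb K\colon \mathrm{Alg}_Q(\mathbf{Mult})\longrightarrow \mathrm{Alg}_{BQ}(\mathrm{Sp}^G_{\ge0})$$
*is an equivalence of homotopy theories. The conclusion fails for the commutative operad.*

**Relation to earlier work.** The first step of $\mathbb K$ is Yau's multifunctor $J$. We replace Yau's final coend by a homotopy invariant construction, and we do not decide whether the theorems hold for the coend itself. The multifunctor $\mathbb K$ is defined in the generality of [Y1]. The homotopical statements use the hypotheses on $G$ and $\mathcal O$ above.

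### Section Summaries

Part 1 constructs $\mathbb K$ and proves Theorem A. Part 2 constructs its inverse. Section 4 supplies strictly symmetric indexing categories. Sections 5–7 pass from spectra to simplicial sets, then to categories, then to $\mathbf{Mult}$. Section 8 shows that every algebra in $\mathbf{Mult}$ is reached, and Section 9 concludes.

An *$H$-equivalence* is a map that is a weak equivalence on the fixed points of all subgroups of $H$, after taking nerves where necessary. Finite sets are taken to be hereditarily finite, so that they form a small category. We often suppress the colors of $Q$.

# Part 1. From Pseudoalgebras to Orthogonal $G$-Spectra

## 1. Multimorphisms in a Pseudoalgebra

This section restates the coherence axioms of [Y1] in the form that we use.

**Definition 1.1.** Let $A$ be an $\mathcal O$-pseudoalgebra with associativity constraint $\varphi$. For a finite set $I$, let $\mathcal O(I)$ be $\mathcal O(|I|)$ with its inputs labeled by $I$. Write $x(a_I)$ for the value of $x\in\mathcal O(I)$ on a family $(a_i)_{i\in I}$.

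A *multimorphism* $u\colon(a_i)_{i\in I}\to b$ is a family of morphisms $u_x\colon x(a_I)\to b$ natural in $x$. Any one member can be prescribed freely, and it determines the others. Let $\iota_x\colon(a_i)\to x(a_I)$ be the multimorphism whose member at $x$ is the identity.

The composite of $v\colon(b_j)\to c$ with multimorphisms $u_j$ into the $b_j$ has the member $v_y\circ y((u_j)_{x_j})\circ\varphi^{-1}$ at $\gamma(y;(x_j))$.

**Explanation 1.2.** Composition is well defined by the naturality and equivariance of $\varphi$. It is unital and associative by the unity and composition axioms. Every multimorphism out of $(a_i)$ factors uniquely through $\iota_x$.

Suppose that $H$ acts on $I$ and that $ha_i=a_{hi}$. Then $H$ acts on $\mathcal O(I)$ through a graph subgroup, so we can choose $x$ to be $H$-fixed. For such a choice, $x(a_I)$ and $\iota_x$ are $H$-fixed.

**Lemma 1.3.** *A $k$-lax $\mathcal O$-morphism $f$ sends multimorphisms $u_j\colon(a_{j,i})_{i\in I_j}\to b_j$, for $1\le j\le k$, to a multimorphism*
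$$f(u_1,\dots,u_k)\colon\big(f(a_{1,i_1},\dots,a_{k,i_k})\big)_{I_1\times\dots\times I_k}\longrightarrow f(b_1,\dots,b_k).$$
*This operation preserves identities and composition. It is compatible with composition, permutations and conjugation in $\mathbf{Mult}$, and it is natural in $\mathcal O$-transformations. The member of $f(1,\dots,\iota_x,\dots,1)$ at $x$ is the action constraint of $f$.*

*Proof.* **One variable.** Fix all variables but one. Send $u$ to the family $f(u_x)\circ\partial_x$, where $\partial$ is the action constraint. This is a multimorphism by naturality and equivariance. The unity and associativity axioms say that identities and composition are preserved.

**Several variables.** The commutativity axiom says that the operations in two different variables commute on multimorphisms of the form $\iota_x$. By naturality of $\partial$, they commute on all multimorphisms. Define $f(u_1,\dots,u_k)$ by treating one variable at a time, in any order. Independence of the order gives preservation of composition.

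The remaining compatibilities can be checked one variable at a time. There they are the definitions of composite, permuted and conjugate constraints, and the multilinearity axiom. ∎

## 2. $\Gamma$-Objects and $G$-Spectra

This section records the results that we cite, and constructs a homotopy invariant passage from symmetric to orthogonal spectra. All $G$-spectra are indexed on complete universes.

A pointed $\Gamma$-$G$-simplicial set $Z$ is *special* if $Z(S_+)\to Z(1_+)^S$ is an $H$-equivalence for every finite $H$-set $S$. It has a symmetric spectrum $Z(S^\bullet)\colon M\mapsto Z(S^M)$ and an orthogonal spectrum $\mathsf SZ\colon V\mapsto|Z|(S^V)$. Both constructions are enriched multifunctors.

**(F1)** [T1] For a diagram $D$ of small categories, the natural map $\operatorname{hocolim}ND\to N\int D$ to the nerve of the Grothendieck construction is a weak equivalence.

**(F2)** [Se, Sh; Sc1, Example B.34 and Theorem B.65] If $Z$ is special, then $\mathsf SZ$ is a connective positive $\Omega$-$G$-spectrum, and $|Z(1_+)|^H\to\Omega|Z|(S^1)^H$ is a group completion. If every $\pi_0Z(1_+)^H$ is a group, then $\mathsf SZ$ is an $\Omega$-$G$-spectrum.

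Thus a map of special objects induces a $\pi_*$-isomorphism exactly when it induces isomorphisms on all the rings $H_*(Z(1_+)^H)[\pi_0^{-1}]$. We use the following case. Suppose that on each fixed point space the map is equivalent to $M\sqcup\{0\}\to M$, where $0$ is a newly adjoined zero. The old zero is then an idempotent, and inverting it recovers $H_*(M)$. So **adjoining a zero does not change the stable homotopy type**.

**(F3)** [Ha, Theorems 3.36 and 7.5] A $\pi_*$-isomorphism of $G$-symmetric spectra is a stable equivalence. Let $L$ be prolongation to orthogonal spectra, and let $X^\Sigma$ be the levelwise singular complex of the symmetric spectrum underlying $X$. Then $L|-|\dashv(-)^\Sigma$ is a Quillen equivalence for the flat stable model structures. The weak equivalences on the orthogonal side are the $\pi_*$-isomorphisms. A symmetric spectrum of simplicial sets is cofibrant if its latching maps are injective.

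We also use two standard facts about an orthogonal $H$-spectrum $X$. The Wirthmüller map $X\wedge S_+\to X^S$ is a $\pi_*$-isomorphism for each finite $H$-set $S$. So is $X\to\Omega^V\mathrm{sh}^VX$ for each representation $V$.

The next definition uses Schwede's flat resolution [Sc2].

**Definition 2.1.** For a $G$-symmetric spectrum $X$ of simplicial sets, put
$$X^\flat(M)=\operatorname*{hocolim}_{S\subseteq M}X(S)\wedge S^{M\setminus S},\qquad \mathbb LX=L|X^\flat|.$$
The homotopy colimit is pointed and is taken over the poset of subsets of $M$.

**Lemma 2.2.** *The functor $\mathbb L$ is an enriched symmetric multifunctor and preserves $\pi_*$-isomorphisms. There is a multinatural $\pi_*$-isomorphism $\mathbb L(X^\Sigma)\to X$. Consequently there is a multinatural $\pi_*$-isomorphism $\mathbb L(Z(S^\bullet))\to\mathsf SZ$.*

*Proof.* **Multiplicativity.** The poset of subsets of $M\sqcup M'$ is the product of the two posets of subsets. This makes $(-)^\flat$ enriched and lax symmetric monoidal, with a monoidal augmentation $X^\flat\to X$. The functor $L|-|$ is enriched and strong symmetric monoidal.

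**Homotopy invariance.** The subset $M$ is terminal and is fixed by all permutations. So the augmentation is an $H$-equivalence at every $H$-set $M$. The latching map at $M$ is the inclusion of the chains that avoid $M$, so $X^\flat$ is cofibrant. By (F3), $\mathbb L$ preserves $\pi_*$-isomorphisms, and the counit $\mathbb L(X^\Sigma)\to X$ is one for fibrant $X$. It is then one for all $X$, since $(-)^\Sigma$ preserves $\pi_*$-isomorphisms.

For the last assertion, use the level equivalence $Z(S^\bullet)\to(\mathsf SZ)^\Sigma$. ∎

## 3. The Multifunctor $\mathbb K$

This section defines $\mathbb K$ and determines its homotopy type.

**Recollection.** The Elmendorf–Mandell category $\mathcal G$ has as objects the tuples $\langle n\rangle=(n_1,\dots,n_r)$. A *marker* is a tuple $s$ of subsets $s_j\subseteq\{1,\dots,n_j\}$. Put $\bar s=\prod_j s_j$, and let $\bar n$ be the product of the full sets. Thus the functor $\wedge\colon\mathcal G\to\Gamma$, where $\Gamma$ denotes pointed finite sets, sends $\langle n\rangle$ to $\bar n_+$.

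Yau [Y1, Chapter 4] constructs a $G\mathrm{Cat}$-multifunctor $J$ from $\mathbf{Mult}$ to pointed $\mathcal G$-diagrams of $G$-categories, with $JA\langle\rangle=A$. In the language of Section 1, an object of $JA\langle n\rangle$ is a *system*. It consists of objects $a_s$, equal to $0$ if $\bar s=\emptyset$, and a gluing multimorphism
$$z\colon(a_{s\circ_ks_i})_i\longrightarrow a_s$$
for each partition $s_k=\coprod_i s_i$. Here $s\circ_ks_i$ replaces the entry $s_k$ by $s_i$. Gluing is unital, it is associative under refinement, and gluings in different coordinates commute. A $k$-lax morphism acts on systems by Lemma 1.3.

For a pointed $\mathcal G$-simplicial set $Y$, let $\mathsf EY$ be the symmetric spectrum
$$\mathsf EY(M)=\operatorname{diag}Y\langle S^1\rangle_{m\in M}.$$
This is a simplicially enriched symmetric multifunctor [EM; JY2, Volume III], and $\mathsf E(\wedge^*Z)=Z(S^\bullet)$. On $G$-objects it commutes with the conjugation action on multimorphisms.

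**Definition 3.1.** Put $\mathbb K=\mathbb L\circ\mathsf E\circ N\circ J$.

All the $\mathcal G$-diagrams $Y$ that we use satisfy $Y\langle\rangle\cong Y\langle1,\dots,1\rangle$. Call such a diagram *special* if the Segal map $Y\langle n\rangle\to Y\langle\rangle^{\bar n}$ is a $\Lambda$-equivalence for every graph subgroup $\Lambda\le G\times\operatorname{Aut}\langle n\rangle$.

Suppose that a map of special diagrams is a $G$-equivalence at $\langle\rangle$. Then it is a $\Lambda$-equivalence at each $\langle n\rangle$, because the fixed points of $Y\langle\rangle^{\bar n}$ are products of fixed points of $Y\langle\rangle$. Hence $\mathsf E$ sends it to a level equivalence.

**Lemma 3.2.** *The diagram $JA$ is special.*

*Proof.* Fix $\Lambda$ and let $\sigma$ be the Segal functor.

**A section.** Choose $x_s\in\mathcal O(\bar s)$ for all markers, $\Lambda$-equivariantly. This is possible because the stabilizer of $s$ acts on $\mathcal O(\bar s)$ through a graph subgroup. For $b\in A^{\bar n}$, put $\lambda(b)_s=x_s(b_{\bar s})$. Take as gluing the unique multimorphisms compatible with the $\iota_{x_s}$. Uniqueness gives the axioms of a system. The functor $\lambda$ is $\Lambda$-equivariant, and $\sigma\lambda=1$.

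**A homotopy.** Given a system $a$, split one coordinate at a time into singletons and compose the gluings. This gives $\epsilon_s\colon(a_t)_{t\in\bar s}\to a_s$. By commutativity, it is independent of the order of the coordinates. Splitting coordinate $k$ first and using associativity gives
$$\epsilon_s=z\circ(\epsilon_{s\circ_ks_i})_i$$
for every partition of $s_k$. So $\epsilon$ defines a $\Lambda$-equivariant natural transformation $\lambda\sigma\Rightarrow1$. ∎

*Proof of Theorem A.* Each factor of $\mathbb K$ is an enriched symmetric multifunctor. Let $Z$ be the restriction of $NJA$ to tuples of length one. It is special by Lemma 3.2.

Restricting a system on $\bar n$ to the subsets $\bar s$ defines a map $\wedge^*Z\to NJA$. The commutativity axiom holds for the restricted system because both of its sides glue along the same grid partition. This map of special diagrams is an isomorphism at $\langle\rangle$. Lemma 2.2 therefore gives natural $\pi_*$-isomorphisms
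$$\mathbb KA\longleftarrow\mathbb L(Z(S^\bullet))\longrightarrow\mathsf SZ,$$
which are the identity of $BA$ in level zero. Apply (F2). ∎

# Part 2. From Orthogonal $G$-Spectra to Pseudoalgebras

From now on $Q$ is $\Sigma$-free, until the counterexample in Section 9.

## 4. Strictly Symmetric Indexing Categories

Disjoint unions and products of finite sets are symmetric only up to isomorphism. This section replaces them by strict $Q$-actions. The construction combines Power's strictification [Po] with the functor $\mathrm{Cat}(EG,-)$ of [Sh, GM].

For a $G$-category $\mathcal C$, let $\mathcal C^{hH}$ be the category of objects $x$ equipped with a cocycle of isomorphisms $\theta_h\colon hx\to x$.

**Lemma 4.1.** *Let $G$ act by strict symmetric monoidal functors on a small symmetric monoidal category $\mathcal C$. There is a $Q$-algebra $\widetilde{\mathcal C}$ in $G\mathrm{Cat}$, natural in $\mathcal C$, with an equivalence of categories $|-|\colon\widetilde{\mathcal C}\to\mathcal C$ in each color and isomorphisms*
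$$g|t|\cong|gt|,\qquad |t_1|\otimes\dots\otimes|t_k|\cong|q(t_1,\dots,t_k)|.$$
*They have the following properties.*

1. *The isomorphisms are coherent with each other, with the group law, and with composition, units and permutations in $Q$. Through them, $g$ acts on morphisms as in $\mathcal C$, each 1-cell of $Q$ acts by $\otimes$, and each 2-cell acts by the identity.*
2. *The induced functor $\widetilde{\mathcal C}^H\to\mathcal C^{hH}$ is an equivalence.*

*Proof.* **Construction.** The objects of color $c$ are the $\Sigma_k$-orbits $t=[q;F_1,\dots,F_k]$, where $q$ is a $k$-ary 1-cell with output $c$ and $F_i\colon EG\to\mathcal C$ are functors. Put $|t|=\bigotimes_iF_i(e)$. Two representatives of $t$ differ by a unique permutation, so $|t|$ is defined up to a canonical isomorphism. Morphisms $t\to t'$ are morphisms $|t|\to|t'|$.

On objects, $Q$ acts by substitution. The group acts on $q$, and on the $F_i$ by conjugation. The first displayed isomorphism is induced by the arrow $e\to g^{-1}$ of $EG$, and the second is the canonical one. They define the actions on morphisms. The algebra axioms and (1) follow from coherence for symmetric monoidal categories and uniqueness of arrows in $EG$.

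**Fixed points.** The functor in (2) is fully faithful by construction. Given $(x,\theta)$, choose representatives $g_i$ for $H\backslash G$, including $e$. Put $F(hg_i)=hx$, and send the arrow $hg_i\to h'g_j$ to $\theta_{h'}^{-1}\theta_h$. Then $[1;F]$ is $H$-fixed and maps to $(x,\theta)$. ∎

If $Q$ has no nullary operations, $\mathcal C$ needs no monoidal unit.

**Lemma 4.2.** *Let $D_c$ be diagrams of simplicial sets on $\mathcal C$, with natural maps $g\colon D_c(x)\to D_c(gx)$ forming an action. Suppose given natural products*
$$NQ(c_1,\dots,c_k;c)\times\prod_iD_{c_i}(x_i)\longrightarrow D_c(x_1\otimes\dots\otimes x_k)$$
*that are equivariant, associative, unital and compatible with permutations. Then $\operatorname{hocolim}_{\widetilde{\mathcal C}}D$ is an $NQ$-algebra in $G$-simplicial sets, and*
$$(\operatorname{hocolim}_{\widetilde{\mathcal C}}D)^H\simeq\operatorname{hocolim}_{\mathcal C^{hH}}D^H.$$
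*The same holds for pointed homotopy colimits, and for Grothendieck constructions of either variance.*

*Proof.* A $p$-simplex is a chain $t_0\to\dots\to t_p$ together with a $p$-simplex $y$ of $D|t_0|$. A simplex $q_0\to\dots\to q_p$ of $NQ$ acts on chains through $\widetilde{\mathcal C}$. It acts on the $y$'s by the given product, followed by the isomorphism of Lemma 4.1 for $q_0$. Property (1) and naturality make this a simplicial algebra structure.

A fixed simplex is a fixed chain with a fixed $y$, so property (2) gives the formula. For Grothendieck constructions, use $q((t_i,y_i)_i)=(q(t_i),q(y_i))$ and (F1). ∎

These formulas are natural in $D$ and in pairings of diagrams. They therefore also apply when $D$ has a further variable, such as a finite set $S$.

## 5. From $G$-Spectra to $\Gamma$-Algebras

This section models connective $BQ$-algebras by algebras in simplicial sets over a $\Sigma$-free multicategory $R$.

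**Definition 5.1.** Let $\Gamma^\circ$ be the category of nonempty finite sets and partially defined surjections. Let $R$ be the multicategory with colors $(c,S)$, for $S\in\Gamma^\circ$, and
$$R\big((c_i,S_i)_i;(c,S)\big)=Q((c_i)_i;c)\times\Gamma^\circ\big(\textstyle\prod_iS_i,S\big).$$
It is $\Sigma$-free.

An $R$-algebra $Y$ is *special* if $Y(S)\to Y(*)^S$ is an $H$-equivalence for every nonempty finite $H$-set $S$, in each color. Let $\mathcal Y_{\rm cat}$ and $\mathcal Y_{\rm sset}$ be the categories of special algebras in $G$-categories and in $G$-simplicial sets. Put
$$Y_+(T_+)=\{0\}\sqcup\coprod_{\emptyset\ne S\subseteq T}Y(S),$$
and call $S$ the *support* of an element of $Y(S)$. A pointed map acts by its restriction to the support. Then $Y_+$ is a $Q$-algebra in special pointed $\Gamma$-objects.

Write $\mathsf SY=\mathsf S(Y_+)$, after taking nerves if necessary. The weak equivalences in $\mathcal Y_{\rm cat}$ and $\mathcal Y_{\rm sset}$ are the maps that $\mathsf S$ sends to weak equivalences.

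A special pointed algebra $Z$ restricts to a special $R$-algebra $Z^\circ$. The algebra map $(Z^\circ)_+\to Z$ induces a $\pi_*$-isomorphism, because its source only adjoins a zero.

The next definition is a variant of Bökstedt's stabilization over injections. Compare also Kro's replacement functor [Kr].

**Definition 5.2.** Let $\mathcal I$ be the category of finite sets and injections, with disjoint union. Let $\mathbb N$ be the poset of natural numbers, with maximum. Put $\mathcal C=\mathcal I\times\mathbb N$, with trivial $G$-action.

Let $\rho$ be the regular representation of $G$, and put $V(M,m)=\mathbb R^M\otimes\mathbb R^m\otimes\rho$. This functor is lax symmetric monoidal, with isometric inclusions as structure maps. For an orthogonal $H$-spectrum $X$, define the pointed homotopy colimit
$$\omega X=\operatorname*{hocolim}_{t\in\widetilde{\mathcal C}}\ \mathrm{Sing}\,\Omega^{V|t|}X(V|t|).$$

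By Lemma 4.2, $\omega$ carries $BQ$-multiplications to $NQ$-multiplications. The adjoint structure maps of $X$ give a multiplicative map
$$j\colon\mathrm{Sing}\,X(0)\wedge N\widetilde{\mathcal C}_+\longrightarrow\omega X.$$
The nerve $N\widetilde{\mathcal C}$ is $G$-contractible, since each $\mathcal C^{hH}$ has an initial object.

**Lemma 5.3.** *The objects $(*,m)$ induce a natural $H$-equivalence*
$$\operatorname{hocolim}_m\mathrm{Sing}\,\Omega^{m\rho}X(m\rho)\longrightarrow\omega X.$$
*Thus $\omega X$ models $\Omega^\infty X$.*

*Proof.* It suffices to treat $H$-fixed points. Since $N\widetilde{\mathcal C}$ is $G$-contractible, we may use unpointed homotopy colimits. Then $(\omega X)^H\simeq\operatorname{hocolim}_ME(M)$, where $M$ runs over finite $H$-sets and injections, and
$$E(M)=\operatorname{hocolim}_m\big(\mathrm{Sing}\,\Omega^{V(M,m)}X(V(M,m))\big)^H.$$
For $M\ne\emptyset$, the representations $V(M,m)$ exhaust a complete universe. So $E(M)$ is a loop space up to equivalence, with homotopy groups $\pi_k^HX$. Injections between nonempty $H$-sets induce weak equivalences.

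Consider the natural map $b\colon\operatorname{hocolim}E\to\operatorname{hocolim}E(-\sqcup*)$. It has a left homotopy inverse, induced by the functor $-\sqcup*$. Its target is the homotopy colimit of a diagram of weak equivalences on a category with an initial object. Hence the composite of $E(*)\to\operatorname{hocolim}E$ with $b$ is a weak equivalence. It follows that both of these maps are weak equivalences. ∎

**Proposition 5.4.** *The functor $\mathsf S\colon\mathcal Y_{\rm sset}\to\mathrm{Alg}_{BQ}(\mathrm{Sp}^G_{\ge0})$ is an equivalence of homotopy theories.*

*Proof.* Put $\Phi X(S_+)=\omega(X\wedge S_+)$. By Lemma 5.3 and the Wirthmüller isomorphism, $\Phi X$ is special, with fixed point monoids $\pi_0^HX$. We show that $X\mapsto(\Phi X)^\circ$ is an inverse of $\mathsf S$.

**The composite on spectra.** Put $\Psi X(M)=\omega(\mathrm{sh}^{\mathbb R^M}X)$. This is an $NQ$-algebra in symmetric spectra. There are algebra maps
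$$\Phi X(S^\bullet)\xrightarrow{\ \alpha\ }\Psi X\xleftarrow{\ j\ }X^\Sigma\wedge N\widetilde{\mathcal C}_+\longrightarrow X^\Sigma.$$
To define $\alpha$, note that a $p$-simplex of $\Phi X(S^M)$ is a chain in $\widetilde{\mathcal C}$ together with a map
$$\Delta^p_+\wedge S^V\to X(V)\wedge(S^M)_p.$$
Use the diagonal of $\Delta^p$, the characteristic map $(S^M)_p\wedge\Delta^p_+\to|S^M|$, and the structure map $X(V)\wedge|S^M|\to X(V\oplus\mathbb R^M)$. Products of singular simplices also use the diagonal, so $\alpha$ is multiplicative. The structure maps of $\Psi X$ are given by the same formula.

By Lemma 5.3, $\Psi X$ is level equivalent to the $\Omega$-spectrum replacement $\operatorname{hocolim}_m(\Omega^{m\rho}\mathrm{sh}^{m\rho}X)^\Sigma$, compatibly with the maps from $X^\Sigma$. So $j$ is a $\pi_*$-isomorphism. The right-hand map is a level equivalence.

The source and target of $\alpha$ are connective $\Omega$-spectra after realization, by (F2) and the connectivity of $X$. In level zero, $\alpha$ is the identity. So $\alpha$ is a $\pi_*$-isomorphism. Applying Lemma 2.2 gives $\mathsf S(\Phi X)^\circ\simeq X$, naturally and as algebras. In particular, our proposed inverse preserves weak equivalences.

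**The composite on $\Gamma$-algebras.** Let $X=\mathsf SY$, and put $X_S(V)=|Y_+|(S^V\wedge S_+)$. There are $R$-algebra maps
$$Y(S)\longleftarrow Y(S)\times N\widetilde{\mathcal C}\xrightarrow{\ j\ }\omega(X_S)\longleftarrow\omega(X\wedge S_+),$$
the last induced by assembly.

The first map is an $H$-equivalence for every $H$-set $S$. By specialness, applied degreewise to simplicial spheres, $X_S\to X^S$ is an equivalence at every permutation representation. With the Wirthmüller isomorphism, this shows that the last map is also an $H$-equivalence. Hence all four algebras are special.

For $S=*$, the middle map is, after adjoining a zero to its source, the group completion in (F2). The sum on its target agrees with the loop sum by the Eckmann–Hilton argument. So it induces isomorphisms on localized homology and is a weak equivalence. ∎

## 6. From Simplicial Sets to Categories

This section proves a colored and equivariant form of the comparison in [FSV], by a direct argument.

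**Definition 6.1.** Let $X\in\mathcal Y_{\rm sset}$. Consider finite lists $\xi=(r_i,p_i,x_i)_i$, where $r_i$ is a color of $R$ and $x_i$ is a $p_i$-simplex of $X(r_i)$. Let $F_\xi$ be the free $R$-algebra in categories on the posets $[p_i]$, placed in the colors $r_i$.

Since $R$ is $\Sigma$-free, the nerve commutes with the quotients by symmetric groups in the formula for a free algebra. So $NF_\xi$ is the free $NR$-algebra on the simplices $\Delta^{p_i}$. The $x_i$ therefore define an algebra map $e_\xi\colon NF_\xi\to X$, which need not be equivariant.

Let $\mathcal F$ be the category of these lists. Its morphisms are the algebra maps $F_\xi\to F_{\xi'}$ over $X$, again not necessarily equivariant. The group acts on $F_\xi$ through $R$, on lists through the $x_i$, and on morphisms by conjugation. Concatenation is a coproduct in $\mathcal F$, and the action preserves it strictly.

Form $\widetilde{\mathcal F}$ with respect to $Q$, and put
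$$CX(c,S)=\int_{t\in\widetilde{\mathcal F}_c}F_{|t|}(c,S),\qquad \widehat X(c,S)=\operatorname*{hocolim}_{t\in\widetilde{\mathcal F}_c}NF_{|t|}(c,S).$$
To multiply elements of several $F_{\xi_i}$, include them in the coproduct and multiply there. By Lemma 4.2, $CX$ is an $R$-algebra and $\widehat X$ is an $NR$-algebra. The category $\Gamma^\circ$ acts trivially on the index $t$.

**Proposition 6.2.** *The nerve $N\colon\mathcal Y_{\rm cat}\to\mathcal Y_{\rm sset}$ is an equivalence of homotopy theories, with inverse $C$.*

*Proof.* Thomason's map and the maps $e_\xi$ give natural algebra maps
$$NCX\longleftarrow\widehat X\longrightarrow X.$$
Fix a color $r=(c,S)$ and a graph subgroup $\Lambda\le G\times\Sigma_S$ with image $H$ in $G$. The left map is a weak equivalence on $\Lambda$-fixed points by (F1).

**The right map.** By Lemma 4.2, it suffices to show that
$$\operatorname*{hocolim}_{\xi\in\mathcal F^{hH}}\big(NF_\xi(r)_p\big)^\Lambda\longrightarrow\big(X(r)_p\big)^\Lambda$$
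is a weak equivalence for each $p$. Fix $x$ in the target, which is a set.

First ignore the action. The category of pairs $(\xi,y)$ with $y\in NF_\xi(r)_p$ and $e_\xi y=x$ has an initial object, namely the list $(r,p,x)$ with its generating simplex. The group $\Lambda$ acts on this category. An initial object carries a unique cocycle, and its unique map to any other object with a cocycle is equivariant. The fiber over $x$ of the displayed map is the nerve of the category of such pairs with cocycles. It has an initial object, so it is contractible.

Thus $CX$ is special and $NC\simeq1$.

**The other composite.** If $X=NY$, each $e_\xi$ is the nerve of an algebra map $F_\xi\to Y$. Evaluation defines a natural equivariant algebra map $CNY\to Y$. Its nerve, composed with Thomason's map, is $\widehat X\to X$. So it is a weak equivalence. ∎

## 7. From $\Gamma$-Algebras to $\mathcal O$-Algebras

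This section constructs a functor $\Pi$ and computes its $K$-theory as an algebra. The functor $\Pi$ and the comparison diagram $W$ are adapted from Mandell [Ma]. What we add is equivariance and strict compatibility with the symmetric $Q$-action.

Let $\mathcal D$ have as objects the surjections $S\to I$ of nonempty finite sets, with fibers $S_i$. A morphism $(S\to I)\to(T\to J)$ is a pair of surjections $\phi\colon T\to S$ and $f\colon I\to J$ such that $T\to S\to I\to J$ is the given map. It determines partial surjections $\phi_i\colon T_{f(i)}\rightharpoonup S_i$. The category $\mathcal D$ has products $\times$ and sums $\sqcup$, formed on both sets.

**Lemma 7.1.** *There is a $Q$-algebra $\widetilde{\mathcal D}$ satisfying Lemma 4.1 for $\times$ that also, in each color, satisfies Lemma 4.1 for $\sqcup$ and the operad $\mathcal O_{>0}$ of positive arities.*

*Proof.* Let $E$ be one color of the construction for $(Q,\times)$, and let $E'$ be the construction for $(\mathcal O_{>0},\sqcup)$. Choose an infinite cardinal $\kappa$ that bounds the sizes of $Q$, $\mathcal O$ and these categories. Let $K$ be the translation category on a $G$-set with $\kappa$ orbits of each type.

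The free algebra on $\operatorname{ob}K$ over the objects of $Q$ contains $\operatorname{ob}K$ in each color and has size $\kappa$. So each color is isomorphic to $\operatorname{ob}K$ as a $G$-set. This makes $K$, placed in every color, a $Q$-algebra. Likewise $K$ is an $\mathcal O_{>0}$-algebra. The products $E\times K$ and $E'\times K$ still satisfy Lemma 4.1.

Let $E''$ be the $G$-category of triples $(t,t',|t|\cong|t'|)$. Its projections to $E$ and $E'$ are fully faithful. By Lemma 4.1(2), they are surjective on $H$-fixed objects for all $H$.

Hence the fiber of $\operatorname{ob}(E''\times K)$ over $t\in E$ is a $G_t$-set of size $\kappa$ containing $\operatorname{ob}K$. It is therefore isomorphic to $\operatorname{ob}K$. So $E''\times K\cong E\times K$ as $G$-categories over $E$, and similarly $E''\times K\cong E'\times K$ over $E'$. Transport the $\mathcal O_{>0}$-action to $E\times K$. ∎

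**Definition 7.2.** For $Y\in\mathcal Y_{\rm cat}$, let $\Pi Y$ be the contravariant Grothendieck construction over $\widetilde{\mathcal D}$ of
$$(S\to I)\longmapsto\prod_{i\in I}Y(S_i),$$
with an isolated object $0$ adjoined. Thus a morphism $(t,(y_i))\to(t',(y'_j))$ is a morphism $(\phi,f)\colon|t|\to|t'|$ together with components $y_i\to(\phi_i)_*y'_{f(i)}$. Call it *structural* if these components are identities. A structural morphism between given objects is determined by $(\phi,f)$.

- An operation $x\in\mathcal O(n)$ deletes the zero inputs, restricts $x$ to the remaining inputs, and takes the disjoint union of the families.
- A 1-cell $q$ gives $0$ if an input is $0$. Otherwise it acts by Lemma 4.2, using the products $Y(S_i)\times Y(T_j)\to Y(S_i\times T_j)$ and their $k$-ary versions.
- The action constraints of $q$ are the structural isomorphisms given by distributivity of $\times$ over $\sqcup$.

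**Lemma 7.3.** *These data make $\Pi Y$ a $Q$-algebra in $\mathbf{Mult}$, with strict $\mathcal O$-actions and invertible constraints. The inclusion $Y(*)\sqcup\{0\}\to\Pi Y$ over a $G$-fixed object $t$ with $|t|\cong(*\to*)$ is a $G$-equivalence.*

*Proof.* **Axioms.** The $\mathcal O$-action and the underlying $Q$-action are strict by Lemmas 7.1 and 4.2. Deleting zeros is compatible with composition by associativity in $\mathcal O$. The constraints are natural, because $q$ acts on the $Y$-components factor by factor.

What remains are the axioms of a $k$-lax morphism, multilinearity for 2-cells, and the equalities of constraints required of a multifunctor. Each compares two morphisms with the same $Y$-components. By Lemma 4.1(1), both lie over the same canonical bijection of finite sets.

**Homotopy type.** The category $\mathcal D^{hH}$ is the analogue of $\mathcal D$ for finite $H$-sets. By specialness, the natural map $Y(S)^H\to(\prod_iY(S_i))^H$ is a weak equivalence. So the nonzero part of $(\Pi Y)^H$ has the homotopy type of
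$$\operatorname*{hocolim}_{(S\to I)\in(\mathcal D^{hH})^{\rm op}}NY(S)^H.$$
The functor $(S\to I)\mapsto S$ to nonempty finite $H$-sets and surjections has the left adjoint $S\mapsto(S\to*)$. It is therefore homotopy cofinal. Its target has the terminal object $*$, so the homotopy colimit is equivalent to $NY(*)^H$ by the stated inclusion. ∎

**Proposition 7.4.** *There is a natural equivalence of algebras $\mathbb K\Pi Y\simeq\mathsf SY$.*

*Proof.* Let $\Pi^0Y$ be defined like $\Pi Y$, with $\mathcal D$ in place of $\widetilde{\mathcal D}$. The equivalence $|-|\colon\Pi Y\to\Pi^0Y$ preserves sums, products and the $G$-action up to coherent structural isomorphisms.

**The systems $\nu(y)$.** For $y\in Y_+(\bar n_+)$ with support $S$ and a marker $s$, put
$$\nu(y)_s=\big(S\cap\bar s\to*,\ y|_{S\cap\bar s}\big)\in\Pi^0Y.$$
This is read as $0$ if $S\cap\bar s$ is empty. A partition of $s_k$ partitions $S\cap\bar s$, and so gives a structural gluing morphism with $\phi$ the identity. Thus $\nu(y)$ is a system, functorial and $G$-equivariant in $y$.

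There are structural morphisms of systems
$$\nu(\psi_*y)\longrightarrow\psi_*\nu(y),\qquad \nu(q(y_1,\dots,y_k))\cong q(\nu y_1,\dots,\nu y_k).$$
Here $\psi$ is a morphism of $\mathcal G$, and the first map at $s$ is given by the surjection $S\cap\psi^{-1}\bar s\to\psi(S)\cap\bar s$. The second identifies the intersection of a product of supports with a product of boxes.

These maps are natural in $y$ and $q$. They are compatible with gluing, with each other, and with composition and permutations in $\mathcal G$ and $Q$. Indeed, each such diagram is structural and commutes on underlying finite sets.

**A strict comparison.** Let $W\langle n\rangle$ be the comma category of triples
$$(y,a,u),\qquad y\in Y_+(\bar n_+),\quad a\in J\Pi Y\langle n\rangle,\quad u\colon\nu(y)\to|a|.$$
Let $G$, $\mathcal G$ and $Q$ act on $y$ and $a$ by their given actions. On $u$, apply the operation and precompose with the corresponding structural morphism above. The stated compatibilities make $W$ a $Q$-algebra in pointed $\mathcal G$-diagrams of $G$-categories. The projections
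$$\wedge^*Y_+\longleftarrow W\longrightarrow J\Pi Y$$
are algebra maps, natural in $Y$.

**The left projection.** Let $\Lambda\le G\times\operatorname{Aut}\langle n\rangle$ be a graph subgroup, and let $y$ be $\Lambda$-fixed. The stabilizer of $s$ acts on $S\cap\bar s$. Using Lemma 4.1(2), one orbit of markers at a time, choose a $\Lambda$-equivariant family of objects $a_s\in\Pi Y$ and isomorphisms $u_s\colon\nu(y)_s\cong|a_s|$. Transport the gluing along them.

Then $(y,a,u)$ is $\Lambda$-fixed. Its morphisms to any $(y',a',u')$ correspond bijectively to morphisms $y\to y'$. So the left projection has a left adjoint on $\Lambda$-fixed points. It is therefore a $\Lambda$-equivalence, and $W$ is special.

**The right projection.** At $\langle\rangle$, its composite with this left adjoint is isomorphic to the inclusion in Lemma 7.3. So it is a $G$-equivalence there. Its source and target are special, by the above and Lemma 3.2.

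Hence $\mathsf EN$ sends both projections to level equivalences. Apply Lemma 2.2. ∎

## 8. From Pseudoalgebras to $\Gamma$-Algebras

This section shows that $\Pi$ has a right inverse up to $\simeq$. The construction is a version of the free permutative category on a multicategory; compare [El].

**Definition 8.1.** Let $A\in\mathrm{Alg}_Q(\mathbf{Mult})$. Let $\mathcal B$ be the groupoid of nonempty finite sets under $\times$. An object of $\Theta A(S)$ is a triple $(t,\phi,a)$, where $t\in\widetilde{\mathcal B}$, $\phi\colon|t|\rightharpoonup S$ is a partial surjection, and $a\in A^{|t|}$. Call the indices in $\operatorname{dom}\phi$ *active*.

A morphism $(t,\phi,a)\to(t',\phi',a')$ is a surjection $f\colon\operatorname{dom}\phi\to\operatorname{dom}\phi'$ over $S$, together with multimorphisms $(a_i)_{i\in f^{-1}(i')}\to a'_{i'}$.

The category $\Gamma^\circ$ acts by postcomposing $\phi$ and restricting morphisms. A 1-cell $q$ acts by
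$$q\big((t_j,\phi_j,a_j)_j\big)=\Big(q(t_1,\dots,t_k),\ \textstyle\prod_j\phi_j,\ \big(q(a_{1,i_1},\dots,a_{k,i_k})\big)\Big),$$
and on morphisms by Lemma 1.3. A 2-cell acts by the canonical bijection of indices and by its components in $A$. Lemmas 1.3 and 4.1 show that $\Theta A$ is an $R$-algebra, functorial in $A$.

**Lemma 8.2.** *The algebra $\Theta A$ is special. The functor $A\to\Theta A(*)$ that forms one-element families is a $G$-equivalence.*

*Proof.* On $H$-fixed points, the Segal functor is fully faithful, since morphisms are given fiberwise over $S$. It is essentially surjective: take the disjoint union of the active sets and lift it by Lemma 4.1(2).

On $H$-fixed points, the second functor has a left adjoint. It sends an object to the sum of its active family, chosen to be $H$-fixed as in Explanation 1.2. ∎

**Proposition 8.3.** *There is a natural equivalence of algebras $\Pi\Theta A\simeq A$.*

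*Proof.* An object $w\in\Pi\Theta A$ has a family $\operatorname{fam}(w)$ of objects of $A$, namely the disjoint union of the active families of its components. A morphism $w\to w'$ gives a surjection of indexing sets and a multimorphism into each member of $\operatorname{fam}(w')$.

Let $A'$ be the category of triples $(w,a,u)$, where $u\colon\operatorname{fam}(w)\to a$ is a multimorphism. If $w=0$, we require $a=0$ and $u=\iota_*$. Morphisms are pairs of morphisms $w\to w'$ and $a\to a'$ compatible with $u$ and $u'$.

**Algebra structure.** Define
$$x\big((w_i,a_i,u_i)_i\big)=\big(x(w_i),\,x(a_i),\,\iota_x\circ(u_i)\big),$$
$$q\big((w_j,a_j,u_j)_j\big)=\big(q(w_j),\,q(a_j),\,q(u_1,\dots,u_k)\big).$$
Take the constraints and the action of 2-cells componentwise from $\Pi\Theta A$ and $A$.

The associativity constraint is a morphism of $A'$ by the definition of composition in Definition 1.1. An action constraint is a morphism of $A'$ because Lemma 1.3 gives
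$$q(1,\dots,\iota_x,\dots,1)\circ\big(q(u_1,\dots,v_\ell,\dots,u_k)\big)_\ell=q\big(u_1,\dots,\iota_x\circ(v_\ell),\dots,u_k\big).$$
The same lemma and the basepoint axioms give the required equalities on objects. The axioms on morphisms are inherited along the faithful functor $A'\to\Pi\Theta A\times A$.

So $A'$ is a $Q$-algebra, functorial in $A$. It has strict $\mathcal O$-actions, or invertible constraints, whenever $A$ does. The projections
$$\Pi\Theta A\longleftarrow A'\longrightarrow A$$
are natural algebra maps with identity action constraints.

**Homotopy type.** On $H$-fixed points, the left projection has a left adjoint. It sends $w$ to $(w,x(\operatorname{fam}w),\iota_x)$ for an $H$-fixed choice of $x$. So the left projection is a $G$-equivalence.

Using this adjoint, the composite
$$A^H\to\Theta A(*)^H\to(\Pi\Theta A)^H\to(A')^H\to A^H$$
is the identity, because $\mathcal O(1)=*$. By Lemmas 8.2 and 7.3, the first three maps give a weak equivalence onto the nonzero part of $(A')^H$. So $A'$ differs from $A$ only by an adjoined zero. By the proof of Theorem A and (F2), both projections are weak equivalences. ∎

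## 9. The Equivalence and Its Applications

*Proof of Theorem B.* **The equivalence.** By Propositions 5.4 and 6.2, the functor
$$\mathsf S\colon\mathcal Y_{\rm cat}\to\mathrm{Alg}_{BQ}(\mathrm{Sp}^G_{\ge0})$$
is an equivalence of homotopy theories. Let $\mathsf T$ be its inverse, $X\mapsto C((\Phi X)^\circ)$.

Propositions 7.4 and 8.3 give $\mathbb K\Pi\simeq\mathsf S$ and $\Pi\Theta\simeq1$. Hence $\mathsf S\Theta\simeq\mathbb K$. By two-out-of-three, $\Pi$ and $\Theta$ preserve weak equivalences. Finally,
$$\mathbb K\,\Pi\mathsf T\simeq\mathsf S\mathsf T\simeq1,\qquad \Pi\mathsf T\,\mathbb K\simeq\Pi\mathsf T\mathsf S\Theta\simeq\Pi\Theta\simeq1.$$
This proves the assertion for all four variants of $\mathbf{Mult}$, because $\Pi Y$ lies in each of them and $A'$ lies in the same one as $A$.

**Failure for the commutative operad.** Let $A$ be an algebra in $\mathbf{Mult}$ over the commutative operad, with product $\mu$ and unit object $1$. Forget the $G$-action. Choose $x\in\mathcal O(2)$, and put $b=x(1,1)$.

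Since $\mu$ is strictly symmetric, Lemma 1.3 shows that
$$\mu(\iota_x,\iota_x)\colon(1)_{\{1,2\}^2}\longrightarrow\mu(b,b)$$
is invariant under the transposition $\tau$ of $(1,2)$ and $(2,1)$. So there is a morphism $\delta$ from a sum of four copies of $1$ such that $\delta\tau=\delta$. The loop $\tau$ is therefore null in $BA$.

By the Barratt–Priddy–Quillen theorem, this loop represents $\eta\cdot1\in\pi_1\mathbb KA$, where $\eta$ is the Hopf element. Thus $\eta\cdot1=0$. The sphere spectrum is a connective commutative ring in which $\eta\cdot1\ne0$, so it is not equivalent to any $\mathbb KA$. ∎

Every $G$-categorical $E_\infty$-operad or $N_\infty$-operad is $\Sigma$-free by definition. We therefore obtain a converse to the main application of [Y1].

**Corollary 9.1.** *Let $Q$ be a $G$-categorical $E_\infty$-operad or $N_\infty$-operad. Every connective $BQ$-algebra in orthogonal $G$-spectra is functorially weakly equivalent, as a $BQ$-algebra, to the $K$-theory of a $Q$-algebra in genuine permutative $G$-categories with invertible distributivity constraints. This applies in particular to every connective commutative orthogonal $G$-ring spectrum, regarded as a $B\mathsf P_G$-algebra.*

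*Proof.* Take $\mathcal O=\mathsf P_G$ and apply $\Pi\mathsf T$. ∎

**Example 9.2.** Let $G$ be trivial, and let $Q$ and $\mathcal O$ both be the Barratt–Eccles operad. The strict-algebra variant of $\mathbf{Mult}$ is then the multicategory of permutative categories, and its $Q$-algebras are the bipermutative categories of Elmendorf and Mandell [EM; JY2]. Theorem B says that these model the homotopy theory of connective $E_\infty$-ring spectra. Multicategories $Q$ with several colors give the corresponding statements for rings with modules and for diagrams of rings.

## Bibliography

- [CCP] M. Calle, D. Chan, M. Péroux, *Equivariant algebraic K-theory of symmetric monoidal Mackey functors*, arXiv:2312.04705.
- [El] A. D. Elmendorf, *Multiplicativity in Mandell's inverse K-theory*, arXiv:2110.07512.
- [EM] A. D. Elmendorf, M. A. Mandell, *Rings, modules, and algebras in infinite loop space theory*, Adv. Math. 205 (2006).
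- [FSV] Z. Fiedorowicz, M. Stelzer, R. M. Vogt, *Rectification of weak product algebras over an operad in Cat and Top and applications*, arXiv:1311.2817.
- [GM] B. Guillou, J. P. May, *Equivariant iterated loop space theory and permutative G-categories*, Algebr. Geom. Topol. 17 (2017).
- [GMMO] B. Guillou, J. P. May, M. Merling, A. Osorno, *Multiplicative equivariant K-theory and the Barratt–Priddy–Quillen theorem*, arXiv:2102.13246.
- [Ha] M. Hausmann, *G-symmetric spectra, semistability and the multiplicative norm*, J. Pure Appl. Algebra 221 (2017).
- [HR] K. Hilman, M. Ramzi, *Equivariant localizing motives and multiplicative norms on algebraic K-theory*, arXiv:2603.15873.
- [JY1] N. Johnson, D. Yau, *Multifunctorial inverse K-theory*, arXiv:2109.01430.
- [JY2] N. Johnson, D. Yau, *Bimonoidal categories, $E_n$-monoidal categories, and algebraic K-theory*, arXiv:2107.10526.
- [Kr] T. A. Kro, *Model structure on operads in orthogonal spectra*, Homology Homotopy Appl. 9 (2007).
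- [Le] T. Lenz, *Genuine vs. naïve symmetric monoidal G-categories*, arXiv:2203.02277.
- [LMRZZ] J. Liu, J. P. May, K. I. Roke, H. Zhang, K. Zhou, *What are symmetric monoidal categories?*, arXiv:2607.13912.
- [Ma] M. A. Mandell, *An inverse K-theory functor*, Doc. Math. 15 (2010).
- [Mc] D. Manco, *A coherence theorem for pseudo symmetric multifunctors*, arXiv:2311.00150.
- [Po] A. J. Power, *A general coherence result*, J. Pure Appl. Algebra 57 (1989).
- [Sc1] S. Schwede, *Global homotopy theory*, Cambridge University Press, 2018.
- [Sc2] S. Schwede, *Symmetric spectra*, book manuscript.
- [Se] G. Segal, *Categories and cohomology theories*, Topology 13 (1974).
- [Sh] K. Shimakawa, *Infinite loop G-spaces associated to monoidal G-graded categories*, Publ. RIMS 25 (1989).
- [T1] R. W. Thomason, *Homotopy colimits in the category of small categories*, Math. Proc. Cambridge Philos. Soc. 85 (1979).
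- [T2] R. W. Thomason, *Symmetric monoidal categories model all connective spectra*, Theory Appl. Categ. 1 (1995).
- [Y1] D. Yau, *Multifunctorial equivariant algebraic K-theory*, arXiv preprint, 2024.
- [Y2] D. Yau, *The Grothendieck construction of bipermutative-indexed categories and pseudo symmetric inverse K-theory*, arXiv:2302.00729.
- [Y3] D. Yau, *Equivariant algebraic K-theories*, preprint.
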